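\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Div}{{\rm Div}\,}
\newcommand{\D}{{\rm D}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Convex corners, Compensated Integrability and the velocity estimate in Gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of Serre's estimate of the velocity correlations of an inviscid gas in terms of its mass and energy. The earlier proofs of the underlying determinant inequality test the tensor against the solution of an elliptic equation. We test it against a convex function with corners at finitely many given points, obtained by minimizing a function of finitely many variables. The companion estimates, of mixed determinants and of the pressure, take a few more lines each.
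\end{abstract}

\paragraph{Keywords:} Div-BV tensors, convex functions, subdifferential, gas dynamics.

\paragraph{2020 Mathematics subject classification:} 35Q31, 35A23, 26B25, 76N15

\paragraph{Notations:} For symmetric matrices, we write $A\succ S$ when $A-S$ is positive semi-definite. The Lebesgue measure of a set $B$ is $|B|$, and $\|\mu\|_{\cal M}$ is the total variation of a measure $\mu$. A {\em box} is a closed rectangular parallelepiped, of any orientation. The subscript in $f_\epsilon$ denotes convolution with a standard non-negative radial mollifier. The subdifferential of a convex function $\phi:\R^n\to\R$ at $x_0$ is the non-empty compact set
$$\partial\phi(x_0)=\{q\in\R^n\,:\,\phi(x)\ge\phi(x_0)+q\cdot(x-x_0)\hbox{ for all }x\}.$$

\section{Introduction}

An inviscid gas in $Q_T=(0,T)\times\R^d$, where $T\le+\infty$, is described by its density $\rho\ge0$, velocity $u$, pressure $p\ge0$ and specific internal energy $e\ge0$. Its mass-momentum tensor is
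\begin{equation}\label{eq:A}
A=\rho\,U\otimes U+\begin{pmatrix}0&0\\0&pI_d\end{pmatrix},\qquad U=\binom1u.
\end{equation}
The Euler equations read $\Div A=0$, the Divergence being taken row by row in the variables $x=(t,y)$.

\begin{defin}
A flow is {\em admissible}, with mass $M$ and energy $E_0$, if $A$ is integrable over $Q_{T'}$ for every finite $T'\le T$, if $\Div A=0$ in the sense of distributions, and if for almost every $t$,
$$\int_{\R^d}\rho\,dy=M,\qquad\int_{\R^d}\left(\frac12\,\rho|u|^2+\rho e\right)dy\le E_0.$$
\end{defin}
This is the setting of D. Serre \cite{Ser_mix}. The integrability of $A$ is a condition on $p$ alone. It holds as soon as $p\le C\rho e$, and it does not enter the bounds.

Given $h_0,\ldots,h_d\in\R^d$, set $\rho_j(t,y)=\rho(t,y+h_j)$, $u_j(t,y)=u(t,y+h_j)$ and
$${\rm Cor}(u_0,\ldots,u_d)=\det\begin{pmatrix}1&\cdots&1\\u_0&\cdots&u_d\end{pmatrix}.$$
Our goal is a simple proof of the main result of \cite{Ser_mix}, Theorem 1.3 there, which we obtain with an explicit constant.

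\begin{thm}[Serre]\label{th:main}
Every admissible flow satisfies
$$\sup_{h_0,\ldots,h_d}\int_{Q_T}\Big(\rho_0\cdots\rho_d\,{\rm Cor}(u_0,\ldots,u_d)^2\Big)^{\frac1d}dy\,dt\le(d+1)^{2+\frac2d}\,M^{\frac1d}\sqrt{2ME_0}\,.$$
\end{thm}

Serre's idea, which we keep, is to bound the determinant of a sum of translates of $A$. The whole difficulty then lies in his Compensated Integrability inequality \cite{Ser_DPT,Ser_JMPA}. We shall prove it directly in the product form of \cite[Theorem 2.1]{Ser_mix}, with a larger constant. A symmetric tensor is called {\em Div-BV} when it is a finite measure, and so is its Divergence.

\begin{thm}[Serre]\label{th:CI}
If $A\succ0$ is an $n\times n$ Div-BV tensor over $\R^n$, $n\ge2$, then
$$\left(\int_{\R^n}(\det A)^{\frac1{n-1}}dx\right)^{n-1}\le\left(\frac n2\right)^n\prod_{k=1}^n\|(\Div A)_k\|_{\cal M}.$$
\end{thm}
When the entries of $A$ are not functions, the measure $(\det A)^{\frac1n}$ is defined by homogeneity, and the claim is that it belongs to $L^{\frac n{n-1}}$, with the bound above.

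The earlier proofs of Compensated Integrability rest on the existence and regularity theory of an elliptic equation. Serre pairs $A$ with the Hessian of a convex solution of a Monge--Amp\`ere equation, provided by the theorems of Brenier \cite{Bre} and Caffarelli \cite{Caf}. D. Pham \cite{Pham} uses the Alexandrov--Bakelman--Pucci method, which requires a classical solution of a linear Neumann problem, and the area formula.

We also pair $A$ with the Hessian of a convex function, but we solve no differential equation. We replace the integral by a Riemann sum over boxes {\em whose shapes are adapted to $A$}. The convex function then needs only to have a large enough subdifferential at the centre of each box, which is a finite-dimensional requirement. Beyond basic integration theory and linear algebra, the proof uses only integration by parts and Jensen's inequality. Unlike the proofs above, it does not yield the sharp isoperimetric constant, which plays no role in the gas estimates of \cite{Ser_mix}.

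Several ingredients are borrowed. Lemma \ref{l:corners} is a theorem of Alexandrov \cite{Ale}, the semi-discrete case of optimal transport; we include its short variational proof, due to \cite{AHA,GLSY}. Volumes of subdifferentials at isolated points occur in discrete maximum principles \cite{KT}, in discrete isoperimetry \cite{PG}, and in Serre's discussion of singular tensors \cite{Ser_JMPA}. Asking a single function to be large on each of finitely many cells recalls Guth's proof of the endpoint multilinear Kakeya inequality \cite{Guth}. What seems to be new is the use of adapted boxes, together with Lemma \ref{l:box}, which makes the finite construction sufficient.

\paragraph{Plan of the paper.} Section \ref{s:CI} proves Theorem \ref{th:CI}, and Paragraph \ref{ss:vel} deduces Theorem \ref{th:main}. Paragraphs \ref{ss:mixed} and \ref{ss:p}, which are not needed for that purpose, recover the estimates of mixed determinants and of the pressure from \cite{Ser_mix}.

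\section{Compensated Integrability through convex corners}\label{s:CI}

If $A$ is Div-BV and $\phi$ is smooth, with bounded first and second derivatives, then
\begin{equation}\label{eq:ibp}
\int_{\R^n}\Tr(A\,\D^2\phi)=-\int_{\R^n}\nabla\phi\cdot\Div A\le\sum_{k=1}^n\|\partial_k\phi\|_\infty\|(\Div A)_k\|_{\cal M}.
\end{equation}
There is no term at infinity, because a cut-off at distance $L$ produces an error $O(\|A\|_{\cal M}/L)$. We look for a convex $\phi$ which makes the left-hand side large.

\subsection{Prescribing the corners}

\begin{lemma}\label{l:corners}
Let $K$ be a box centred at the origin, let $x_1,\ldots,x_N\in\R^n$ be distinct, and let $v_1,\ldots,v_N>0$ have sum $|K|$. There is a function $\phi:\R^n\to\R$, a supremum of affine functions with slopes in $K$, such that $|\partial\phi(x_i)|\ge v_i$ for every $i$.
\end{lemma}

\bepr
For $c\in\R^N$, set
$$\psi_c(q)=\max_i\,(q\cdot x_i-c_i),\qquad F(c)=\int_K\psi_c(q)\,dq+\sum_iv_ic_i.$$
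The continuous function $F$ is unchanged when the same constant is added to all the $c_i$. If $\min_ic_i=c_j=0$, then $\psi_c(q)\ge q\cdot x_j$, whose integral over $K$ vanishes; hence $F(c)\ge\sum_iv_i|c_i|$. Therefore $F$ attains its minimum over $\R^N$, at some $c$.

Let $C_i=\{q\in K:\psi_c(q)=q\cdot x_i-c_i\}$. The maximizing index in $\psi_c(q)$ is unique for $q$ outside finitely many hyperplanes, so differentiation under the integral gives $0=\partial F/\partial c_i=v_i-|C_i|$. Now define
$$\phi(x)=\max_{q\in K}\,(q\cdot x-\psi_c(q)).$$
We have $\phi(x_i)\le c_i$, while $\phi(x)\ge c_i+q\cdot(x-x_i)$ for all $x$ and all $q\in C_i$. Thus $C_i\subset\partial\phi(x_i)$.
\enpr

\subsection{Estimating the contribution of one corner}

Let $S$ be a positive definite matrix, with eigenvalues $\lambda_k$ and orthonormal eigenvectors $e_k$. We say that a box $B$ is {\em adapted} to $S$ if, for some $r>0$, its edges are parallel to the $e_k$ and have lengths $\ell_k=r\sqrt{\lambda_k}$.

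\begin{lemma}\label{l:box}
If $B$ is adapted to $S$, with centre $x_0$, and $\phi:\R^n\to\R$ is convex, then
$$\liminf_{\epsilon\to0}\int_B\Tr(S\,\D^2\phi_\epsilon)\,dx\ge\Big(|B|^{n-1}\det S\cdot|\partial\phi(x_0)|\Big)^{\frac1n}.$$
\end{lemma}

\bepr
We work in the basis $(e_k)$, and assume $x_0=0$ and $\phi(0)=0$. The weight $\lambda_k-4x_k^2/r^2$ vanishes on the faces $x_k=\pm\ell_k/2$. Since $\phi_\epsilon$ is convex,
\begin{align*}
\int_B\Tr(S\,\D^2\phi_\epsilon)\,dx&\ge\sum_k\int_B\Big(\lambda_k-\frac{4x_k^2}{r^2}\Big)\partial_k^2\phi_\epsilon\,dx\\
&=\frac8{r^2}\int_Bx\cdot\nabla\phi_\epsilon\,dx\ \ge\ \frac8{r^2}\int_B(\phi_\epsilon-\phi_\epsilon(0))\,dx,
\end{align*}
and the last expression tends to $8r^{-2}\int_B\phi\,dx$.

Let $[a_k,b_k]$ be the projection of $\partial\phi(0)$ on the $k$th axis, so that $\phi(se_k)\ge\max(a_ks,b_ks)$. Jensen's inequality on each slice $\{x_k=s\}$ of $B$ gives
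$$\frac1{|B|}\int_B\phi\,dx\ge\frac1{\ell_k}\int_{-\ell_k/2}^{\ell_k/2}\phi(se_k)\,ds\ge\frac{\ell_k(b_k-a_k)}8\,.$$
Take the geometric mean over $k$. As $\prod_k(b_k-a_k)\ge|\partial\phi(0)|$, we find
$$8\int_B\phi\,dx\ge\Big(|B|^{n+1}|\partial\phi(0)|\Big)^{\frac1n}.$$
It remains to multiply by $r^{-2}=(|B|^{-2}\det S)^{\frac1n}$.
\enpr

\subsection{Proof of Theorem \ref{th:CI}}

Fix numbers $\beta_k>\|(\Div A)_k\|_{\cal M}$ and set $K=\prod_k[-1/\beta_k,1/\beta_k]$. Writing $I=\int(\det A)^{\frac1{n-1}}dx$, it is enough to show that $|K|\,I^{n-1}\le n^n$. We assume at first that $A$ is continuous.

\paragraph{Lower sums.} Consider finitely many non-overlapping boxes $B_i$, adapted to positive definite matrices $S_i$ such that $A\succ S_i$ on $B_i$. The corresponding {\em lower sum} is
$$W=\sum_iw_i,\qquad w_i=|B_i|\,(\det S_i)^{\frac1{n-1}}.$$
Apply Lemma \ref{l:corners} to the centres of the boxes, with $v_i=|K|w_i/W$. The resulting function satisfies $\D^2\phi_\epsilon\succ0$ and $|\partial_k\phi_\epsilon|\le1/\beta_k$. Since the product of two positive semi-definite matrices has non-negative trace, (\ref{eq:ibp}) gives
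$$n\ge\int_{\R^n}\Tr(A\,\D^2\phi_\epsilon)\,dx\ge\sum_i\int_{B_i}\Tr(S_i\,\D^2\phi_\epsilon)\,dx.$$
By Lemma \ref{l:box},
\begin{equation}\label{eq:W}
n\ge\sum_i\left(w_i^{n-1}v_i\right)^{\frac1n}=\left(|K|\,W^{n-1}\right)^{\frac1n}.
\end{equation}

\paragraph{From sums to the integral.} Let $0\le I'<I$. The open set $\{\det A>0\}$ contains finitely many non-overlapping closed cubes which carry more than $I'$ of the integral. On their union, $A$ is uniformly continuous and uniformly positive definite. Choose $\theta<1$ close to $1$, then subdivide into cubes $P$, with centres $x_P$, so small that the matrices $S_P=\theta A(x_P)$ satisfy
$$A\succ S_P\ \hbox{ on }P,\qquad\sum_P|P|\,(\det S_P)^{\frac1{n-1}}>I'.$$
For each $P$, tile $\R^n$ by translates of a box adapted to $S_P$, and keep the tiles contained in $P$. Their total volume tends to $|P|$ as their size tends to zero. Hence some lower sum exceeds $I'$, and (\ref{eq:W}) yields $|K|\,I^{n-1}\le n^n$.

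\paragraph{General tensors.} If $A$ is not continuous, we apply this bound to $A_\epsilon$, for which the same $\beta_k$ work. When $A\in L^1$, the only case needed for Theorem \ref{th:main}, Fatou's lemma concludes. When $A$ is a measure, the concavity and homogeneity of $\det^{\frac1n}$ give $((\det A)^{\frac1n})_\epsilon\le(\det A_\epsilon)^{\frac1n}$, and we pass to the weak limit in $L^{\frac n{n-1}}$.
\enpr

\subsection{Estimating mixed determinants}\label{ss:mixed}

Let $D_n$ be the symmetric $n$-linear form such that $D_n(A,\ldots,A)=\det A$. It is non-negative on positive semi-definite matrices, because these are sums of matrices $z\otimes z$, and
$$n!\,D_n(z_1\otimes z_1,\ldots,z_n\otimes z_n)=\det(z_1,\ldots,z_n)^2.$$
Given Div-BV tensors $A_1,\ldots,A_n\succ0$ and numbers $\gamma_j>\|\Div A_j\|_{\cal M}$, we follow Serre and form $A=\sum_jA_j/\gamma_j$. Then $\|\Div A\|_{\cal M}\le n$, and by multilinearity $\det A\ge n!\,D_n(A_1,\ldots,A_n)/\prod_j\gamma_j$. Theorem \ref{th:CI} thus gives \cite[Theorem 2.2]{Ser_mix}:
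$$\left(\int_{\R^n}D_n(A_1,\ldots,A_n)^{\frac1{n-1}}dx\right)^{n-1}\le\frac{n^{2n}}{2^nn!}\,\prod_{j=1}^n\|\Div A_j\|_{\cal M}.$$

\section{Applications to Gas dynamics}

From now on $n=1+d$, and $A$ is the tensor (\ref{eq:A}) of an admissible flow, with rows numbered from $0$ to $d$. Let $\chi\in C_c^\infty(0,T)$ rise monotonically from $0$ to $1$, then return monotonically to $0$, so that $\int|\chi'|\,dt=2$. The tensor $\chi(t)A\succ0$, extended by zero, is Div-BV over $\R^n$, with $\Div(\chi A)=\chi'\rho\,U$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rows}
\|(\Div\chi A)_0\|_{\cal M}=2M,\qquad\|(\Div\chi A)_k\|_{\cal M}\le2\sqrt{2ME_0}\quad(1\le k\le d).
\end{equation}

\subsection{The velocity field: proof of Theorem \ref{th:main}}\label{ss:vel}

Let $V$ be the square matrix with columns $\sqrt{\rho_j}\,\binom1{u_j}$, $0\le j\le d$. Then
$$\A(t,y):=\chi(t)\sum_{j=0}^dA(t,y+h_j)\succ\chi\,VV^T,$$
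whence
$$\det\A\ge\chi^n(\det V)^2=\chi^n\rho_0\cdots\rho_d\,{\rm Cor}(u_0,\ldots,u_d)^2.$$
On the other hand, Theorem \ref{th:CI} and (\ref{eq:rows}) give
$$\left(\int_{\R^n}(\det\A)^{\frac1d}dy\,dt\right)^d\le\left(\frac n2\right)^n\cdot2nM\cdot\left(2n\sqrt{2ME_0}\right)^d=n^{2n}M\left(\sqrt{2ME_0}\right)^d.$$
Take the $d$th root and let $\chi$ increase to $1$ on $(0,T)$.
\enpr

\subsection{The pressure}\label{ss:p}

The weighted pressure estimate does not even require Theorem \ref{th:CI}. One explicit convex function, in the manner of Morawetz \cite{Mor}, is enough. Assume $M,E_0>0$, fix $(\tau,\eta)\in\R^{1+d}$, and set
$$\bar u=\sqrt{2E_0/M}\,,\qquad R=\sqrt{(t-\tau)^2+|y-\eta|^2/\bar u^2}\,,\qquad\phi=\sqrt{R^2+\delta^2}\quad(\delta>0).$$
The function $\phi$ is convex, with $|\partial_t\phi|\le1$ and $|\nabla_y\phi|\le1/\bar u$. Hence (\ref{eq:ibp}) and (\ref{eq:rows}) give
$$\int_{Q_T}\chi\,p\,\Delta_y\phi\,dy\,dt\le\int_{Q_T}\chi\,\Tr(A\,\D^2\phi)\,dy\,dt\le2(d+1)M.$$
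Since $\bar u^2\Delta_y\phi=(d-1)\phi^{-1}+((t-\tau)^2+\delta^2)\phi^{-3}$, Fatou's lemma yields, as $\delta\to0$ and $\chi\to1$,
$$\int_{Q_T}\left(\frac{d-1}R+\frac{(t-\tau)^2}{R^3}\right)p\,dy\,dt\le4(d+1)E_0.$$
By the arithmetic-geometric mean inequality, this implies
$$\int_{Q_T}\left(\frac{(t-\tau)^2}{R^{d+2}}\right)^{\frac1d}p\,dy\,dt\le4\left(1+\frac1d\right)E_0,$$
which is Theorem 1.4 of \cite{Ser_mix}, in the form given in Paragraph 4.1 there.\footnote{When $R^2$ is replaced by $E_0(t-\tau)^2+M|y-\eta|^2$, the bound becomes $C(d)E_0^{1/2-1/d}$. The exponent $1-1/d$ in the arXiv statement of that theorem is a misprint, as one sees by multiplying $\rho$ and $p$ by a small constant.}

\end{document}
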